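\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\fin}{\nopagebreak\hspace*{\fill}$\Box$\par}

\title{A Short Proof of the Fourth Moment Theorem\\ in Fisher Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nourdin and Nualart proved that the relative Fisher information of a normalized element $F$ of a Wiener chaos is at most a constant times $E[F^4]-3$, provided the norm of its Malliavin derivative has a negative moment of order greater than four. We give a short proof of this theorem, under the same assumption and with an explicit constant. It rests on an upper bound for the Fisher information that comes from the conformality of the inversion $v\mapsto v/\|v\|^2$, and it uses neither contractions nor the product formula. As an illustration, we show that $J(F)\leq 3/(6-E[F^4])$ in the second chaos whenever $E[F^4]<6$, with equality for the chi-square laws.
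\end{abstract}

\noindent\textbf{Keywords:} Fisher information; Fourth Moment Theorem; Wiener chaos; Malliavin calculus; Bochner's formula.

\section{Introduction}

Among the usual ways of comparing a random variable $F$ with a standard Gaussian $N$, Fisher information is one of the most demanding. Let us recall how it is defined. A {\it score} of $F$ is an integrable random variable $s_F(F)$ such that
\begin{equation}\label{score}
E[\phi'(F)]=-E[s_F(F)\phi(F)]\quad\mbox{for every $\phi\in C_c^\infty(\R)$}.
\end{equation}
The {\it Fisher information} of $F$ is $J(F)=E[s_F(F)^2]$, with $J(F)=\infty$ if there is no score. When $F$ is centered with unit variance, the {\it relative Fisher information} $J(F)-1$ dominates both the relative entropy and the total variation distance:
\[
2\,d_{TV}(F,N)^2\leq D(F\|N)\leq \frac12\,(J(F)-1).
\]
See the introduction of \cite{NN} for these inequalities and their history.

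According to the Fourth Moment Theorem of Nualart and Peccati \cite{NuP}, a sequence with unit variance in a fixed Wiener chaos $\mathcal{H}_q$ converges in law to $N$ if and only if its fourth moments tend to $3$. Nourdin and Nualart \cite[Theorem 1.1]{NN} obtained a version of this result in Fisher information. Our purpose is to give a simpler proof of their theorem, which we state with the constant that our argument provides. Here $D$ is the Malliavin derivative (see Section 2).

\begin{thm}\label{main}
Let $q\geq2$, and let $F\in\mathcal{H}_q$ satisfy $E[F^2]=1$ and
\begin{equation}\label{negative}
E[\|DF\|^{-4-\e}]\leq\eta
\end{equation}
for some $\e>0$ and $\eta\geq 1$. Then
\begin{equation}\label{fisher}
J(F)-1\leq c\,(E[F^4]-3),\qquad\mbox{with}\quad
c=q^2\Big(7+\frac{28}{\e}\Big)^{4q}\eta^{\frac{4}{4+\e}}.
\end{equation}
\end{thm}

We deduce it from the following inequality, which is not specific to Wiener chaoses.

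\begin{prop}\label{key}
If $F\in\mathbb{D}^\infty$ and $\|DF\|>0$ almost surely, then
\begin{equation}\label{keyineq}
J(F)\leq E\left[\frac{\|DF\|^2+\|D^2F\|^2}{\|DF\|^4}\right].
\end{equation}
\end{prop}

What matters in (\ref{keyineq}) is that there is no constant in front of $\|D^2F\|^2$. Indeed, for $F\in\mathcal{H}_q$ with unit variance, the right-hand side is $E[K/G^2]$, where
\begin{equation}\label{GK}
G=\frac{\|DF\|^2}{q}\qquad\mbox{and}\qquad K=\frac{\|DF\|^2+\|D^2F\|^2}{q^2}
\end{equation}
both have mean one. We expand $G^{-2}$ around $G=1$. The constant term contributes exactly $1$, the linear term contributes a nonpositive amount, and the remainder contains the factor $(G-1)^2$, whose mean is at most $\frac13(E[F^4]-3)$. H\"older's inequality and hypercontractivity then give (\ref{fisher}).

Let us compare this with earlier arguments. In \cite{NN}, the difference between the score and its Gaussian counterpart is written as the conditional expectation of a divergence, which is then split into three terms. One of them involves $D^2F\otimes_1DF$, a multiple of $DG$. Most of the work consists in bounding its fourth moment by two successive applications of the product formula. A third application handles $D^2F$, and the bound on the variance of $G$ is quoted from \cite{NP}. These computations can be abbreviated by using the equivalence of Sobolev norms on a finite sum of chaoses, but the three terms still have to be derived and estimated. Dung and Hang \cite{DH} extend the method to general functionals under stronger negative moment conditions; to recover the fourth moment bound, they use the estimate on $D^2F\otimes_1DF$ from \cite{NN}. In our proof there is no splitting, no formula for the score, and no estimate on $DG$. The bound on the variance of $G$ is proved along the way.

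Several of our ingredients are borrowed. The vector field $DF/\|DF\|^2$ is the classical one of Malliavin calculus \cite[Proposition 2.1.1]{Nualart}, and is also the starting point of \cite{NN}. Bounding a Fisher information by the energy of an auxiliary vector field is the idea behind the variational formula of Artstein, Ball, Barthe and Naor \cite{ABBN}, which concerns linear images of a random vector. The spectral proof of the variance bound is that of Azmoodeh, Campese and Poly \cite{ACP}, who built on work of Ledoux \cite{Ledoux}; we apply their operator once more to get the sign of the linear term. For other bounds on Fisher information by $\Gamma$-calculus, see Ledoux, Nourdin and Peccati \cite[Section 5]{LNP}. We have not met (\ref{keyineq}), or its use to prove (\ref{fisher}), in the literature.

Condition (\ref{negative}) is now known to hold automatically once $E[F^4]-3$ is small enough. This is due to Poly \cite{Poly} for $q=2$ and to Herry, Malicet and Poly \cite{HMP} for every $q$, and we do not use it. For $q=2$, Proposition \ref{key} leads directly to a sharp statement in this direction.

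\begin{thm}\label{second}
Let $F\in\mathcal{H}_2$ satisfy $E[F^2]=1$ and $E[F^4]<6$. Then
\begin{equation}\label{sharp}
J(F)-1\leq\frac{E[F^4]-3}{6-E[F^4]}.
\end{equation}
Equality holds when $F$ is a standardized chi-square variable with $n\geq5$ degrees of freedom. For $n=4$, one has $E[F^4]=6$ and $J(F)=\infty$.
\end{thm}

Theorem \ref{second} applies in particular to the quadratic variation of fractional Brownian motion. Combined with the fourth cumulant estimates of \cite{BBNP}, it gives the upper bounds on the Fisher information in \cite[Theorem 1.3]{NN}, with no negative moment left to check.

Section 2 collects the textbook facts that we need. Proposition \ref{key} and Theorem \ref{main} are proved in Section 3. Section 4, on which the proof of Theorem \ref{main} does not depend, is devoted to Theorem \ref{second}.

\section{Notation and preliminaries}

\subsection{Wiener chaos and Malliavin operators}

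Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$ with orthonormal basis $(e_i)$. We write $\|\cdot\|$ for the norm of $\HH$ or of $\HH^{\otimes2}$, and $\|\cdot\|_r$ for that of $L^r(\Omega)$. As in \cite{NP,Nualart}, $D$ is the Malliavin derivative, $\delta$ is its adjoint, and $L=-\delta D$ is the Ornstein-Uhlenbeck generator. The derivative in the direction $e_i$ is denoted by $D_i$. The algebra $\mathbb{D}^\infty$ consists of the random variables whose derivatives of all orders have finite moments of all orders. For $Y\in\mathbb{D}^\infty$,
\[
\|DY\|^2=\sum_i(D_iY)^2,\qquad \|D^2Y\|^2=\sum_i\|DD_iY\|^2=\sum_i\|D_iDY\|^2.
\]

The Wiener chaoses $\mathcal{H}_k$, $k\geq0$, are mutually orthogonal subspaces of $L^2(\Omega)$ contained in $\mathbb{D}^\infty$. On $\mathcal{H}_k$, the operator $L$ is multiplication by $-k$, and $D_i$ maps $\mathcal{H}_k$ into $\mathcal{H}_{k-1}$ for $k\geq1$. We set $\mathcal{P}_m=\mathcal{H}_0\oplus\cdots\oplus\mathcal{H}_m$. This is the closure of the polynomials in $X$ of degree at most $m$, and it contains $Y^2$ whenever $Y\in\mathcal{H}_k$ and $2k\leq m$.

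Besides the chain rule, we use three standard facts. The first is the diffusion identity \cite[Proposition 1.4.5]{Nualart}:
\begin{equation}\label{diffusion}
L(Y^2)=2Y\,LY+2\|DY\|^2,\qquad Y\in\mathbb{D}^\infty.
\end{equation}
The second \cite[Proposition 1.3.1]{Nualart} is that every $u\in\mathbb{D}^{1,2}(\HH)$ lies in the domain of $\delta$, with
\begin{equation}\label{energy}
E[\delta(u)^2]\leq E[\|u\|^2]+E[\|Du\|^2].
\end{equation}
The third is hypercontractivity \cite[Chapter 5]{Janson}:
\begin{equation}\label{hyper}
\|Y\|_r\leq(r-1)^{m/2}\|Y\|_2,\qquad Y\in\mathcal{P}_m,\quad r\geq2.
\end{equation}

\subsection{Fisher information by duality}

Suppose that, for some finite constant $A$,
\begin{equation}\label{dual}
\big(E[\phi'(F)]\big)^2\leq A\,E[\phi(F)^2]\quad\mbox{for every $\phi\in C_c^\infty(\R)$}.
\end{equation}
Then $\phi\mapsto -E[\phi'(F)]$ extends to a linear form of norm at most $\sqrt A$ on the $L^2$ space of the law of $F$. Its Riesz representative satisfies (\ref{score}), so $J(F)\leq A$.

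\section{Proofs of Proposition \ref{key} and Theorem \ref{main}}

\subsection{Proof of Proposition \ref{key}}

Let $A$ be the right-hand side of (\ref{keyineq}), which we may assume to be finite. For $t>0$, set $S=\|DF\|^2+t$ and $u=DF/S$. Then $u\in\mathbb{D}^{1,2}(\HH)$ and, with $w_i=D_iDF$,
\[
D_iu=\frac1S\left(w_i-\frac{2\langle w_i,DF\rangle}{S}\,DF\right).
\]
For $t=0$, the vector in parentheses would be a reflection of $w_i$. For $t>0$, its squared norm is $\|w_i\|^2-4t\langle w_i,DF\rangle^2/S^2\leq\|w_i\|^2$. Hence $\|Du\|\leq\|D^2F\|/S$, and (\ref{energy}) gives $E[\delta(u)^2]\leq A$. For $\phi\in C_c^\infty(\R)$, it follows that
\[
\left|E\left[\phi'(F)\frac{\|DF\|^2}{S}\right]\right|
=\big|E[\langle D\phi(F),u\rangle]\big|
=\big|E[\phi(F)\delta(u)]\big|\leq\sqrt A\,\|\phi(F)\|_2.
\]
Letting $t\to0$ yields (\ref{dual}) by dominated convergence.\fin

\subsection{Proof of Theorem \ref{main}}

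Let $G$ and $K$ be given by (\ref{GK}).

\medskip
{\it Step 1:} Moments of $G$ and $K$. The operator $T=I+\frac1{2q}L$ multiplies $\mathcal{H}_k$ by $\theta_k=1-\frac{k}{2q}$, and $0\leq\theta_k\leq1$ for $k\leq2q$. Applying (\ref{diffusion}) to $F\in\mathcal{H}_q$ and to $D_iF\in\mathcal{H}_{q-1}$, we find
\[
T(F^2)=G,\qquad T\big((D_iF)^2\big)=\frac1q\big((D_iF)^2+\|DD_iF\|^2\big).
\]
Summing the second identity over $i$ gives $TG=K$, which is Bochner's formula. (The series converge in $L^2(\Omega)$, and $T$ is bounded on $\mathcal{P}_{2q}$.) So, if $Y_k$ denotes the projection of $F^2$ on $\mathcal{H}_k$,
\begin{equation}\label{expansions}
F^2=1+\sum_{k=1}^{2q}Y_k,\qquad G=1+\sum_{k=1}^{2q}\theta_kY_k,\qquad K=1+\sum_{k=1}^{2q}\theta_k^2Y_k.
\end{equation}
Moreover, $E[F^4]=\frac1qE[F^3\delta(DF)]=3E[F^2G]$. By orthogonality, we obtain
\begin{gather}
E[K]=1,\qquad E[KG]=1+\sum_k\theta_k^3E[Y_k^2]\geq1,\label{sign}\\
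E[(G-1)^2]=\sum_k\theta_k^2E[Y_k^2]\leq\sum_k\theta_kE[Y_k^2]=E[F^2G]-1=\frac{E[F^4]-3}{3}.\label{variance}
\end{gather}

\medskip
{\it Step 2:} Conclusion. By (\ref{negative}), $G>0$ almost surely, so Proposition \ref{key} gives $J(F)\leq E[K/G^2]$. Multiply the identity
\[
\frac1{G^2}=3-2G+\frac{(1+2G)(G-1)^2}{G^2}
\]
by $K$ and take expectations. In view of (\ref{sign}), and then of H\"older's inequality with $p=1+4/\e$,
\[
J(F)-1\leq E\left[\frac{K(1+2G)(G-1)^2}{G^2}\right]
\leq\|G^{-2}\|_{1+\e/4}\,\|K\|_{4p}\,\|1+2G\|_{4p}\,\|G-1\|_{4p}^2.
\]
The first factor is at most $q^2\eta^{4/(4+\e)}$ by (\ref{negative}). The other variables belong to $\mathcal{P}_{2q}$, so by (\ref{hyper}) each of their $L^{4p}$ norms is at most $(4p)^q$ times the $L^2$ norm. Finally, (\ref{expansions}) and (\ref{hyper}) give $\|K\|_2\leq\|G\|_2\leq\|F^2\|_2\leq3^q$, whence $\|1+2G\|_2\leq3^{q+1}$. Together with (\ref{variance}), this shows that
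\[
J(F)-1\leq q^2\eta^{\frac4{4+\e}}\,(4p)^{4q}\,9^q\,(E[F^4]-3).
\]
Since $4^4\cdot9\leq7^4$, inequality (\ref{fisher}) follows.\fin

\section{Proof of Theorem \ref{second}}

\subsection{The upper bound}

For a suitable basis $(e_i)$, one has $F=\sum_i\lambda_i(X(e_i)^2-1)$; see \cite[Proposition 2.7.13]{NP}. Set $a_i=2\lambda_i^2$ and $\sigma=\sum_ia_i^2$. Then $\sum_ia_i=1$ and $E[F^4]-3=48\sum_i\lambda_i^4=12\sigma$, so that $0<\sigma<\frac14$. Also, $G=\sum_ia_iX(e_i)^2$ is almost surely positive, and $\|D^2F\|^2=2$, so that $K=(1+G)/2$. Proposition \ref{key} now reads
\[
J(F)\leq\frac12E[G^{-1}+G^{-2}]=\frac12\int_0^\infty(1+s)\,E[e^{-sG}]\,ds.
\]
As in \cite{Poly}, we use the Laplace transform $E[e^{-sG}]=\prod_i(1+2sa_i)^{-1/2}$. Jensen's inequality, applied with the weights $a_i$ to the convex function $a\mapsto(1+2ra)^{-1}$, gives
\[
-\log E[e^{-sG}]=\int_0^s\sum_i\frac{a_i}{1+2ra_i}\,dr
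\geq\int_0^s\frac{dr}{1+2r\sigma}=\frac{\log(1+2s\sigma)}{2\sigma}.
\]
Therefore
\[
J(F)\leq\frac12\int_0^\infty\frac{(1+s)\,ds}{(1+2s\sigma)^{1/(2\sigma)}}
=\frac12\left(\frac1{1-2\sigma}+\frac1{(1-2\sigma)(1-4\sigma)}\right)=\frac1{1-4\sigma}.
\]
The last quantity equals $3/(6-E[F^4])$, which proves (\ref{sharp}).

\subsection{The chi-square laws}

Let $Z=\sum_{i=1}^nX(e_i)^2$ and $F=(Z-n)/\sqrt{2n}$, with $n\geq4$. Then $E[F^4]=3+12/n$, and the score of $Z$ is $\frac{n-2}{2Z}-\frac12$. For $n\geq5$, we have $E[Z^{-1}]=\frac1{n-2}$ and $E[Z^{-2}]=\frac1{(n-2)(n-4)}$. Thus $J(Z)=\frac1{2(n-4)}$, and
\[
J(F)=2n\,J(Z)=\frac n{n-4}=\frac3{6-E[F^4]}.
\]
For $n=4$, we have $E[Z^{-2}]=\infty$, and so $J(F)=\infty$.\fin

\medskip
In the last example, $\|DF\|^2=Z/2$, so $E[\|DF\|^{-r}]$ is finite for every $r<4$. Hence the order $4+\e$ in (\ref{negative}) cannot be replaced by any number smaller than $4$.

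\end{document}
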